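\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Global convergence to a diffusion front]{Global convergence to a diffusion front with vacuum for a hyperbolic-parabolic chemotaxis system modelling vasculogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hyperbolic-parabolic model of vasculogenesis with pressure $\kappa\rho^\gamma$, $\gamma>2$. In this regime low densities are unstable and the cells form aggregates separated by vacuum. We consider a cell layer with vacuum at one end and a density above an explicit threshold at the other. In one dimension, bounded data of finite relative energy and arbitrary size have global entropy solutions, and every such solution converges in the energy norm to a single front. The front consists of a self-similar solution of a one-phase Stefan problem and a stationary transition layer. Thus all aggregates and holes are eventually absorbed. In higher dimensions we prove convergence on the diffusive scale, with an algebraic rate, under an explicit bound on the front speed.
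\end{abstract}

\maketitle

\section{Introduction}

Endothelial cells seeded on a gel gather into cords and clusters separated by empty regions. Gamba et al.\ \cite{Gamba} (see also \cite{ABP}) described this process by the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\rho_t+\nabla\cdot(\rho u)=0,\\
&(\rho u)_t+\nabla\cdot(\rho u\otimes u)+\nabla p(\rho)=\mu\rho\nabla\phi-\alpha\rho u,\\
&\phi_t=D\Delta\phi+a\rho-b\phi .
\end{aligned}\right.
\end{equation}
Here $\rho\ge0$ is the cell density, $u$ the velocity, $\phi$ the concentration of the attractant and $p$ the pressure. The positive constants $\mu,\alpha,D,a,b$ measure the chemotactic response, the friction, and the diffusion, production and decay of the attractant.

The known stability theory is governed by the condition
\begin{equation}\label{lin}
bp'(\rho)>a\mu\rho
\end{equation}
of \cite{KGP}. Small perturbations of positive constant states were treated in \cite{DS,LPW1,CHS}, and boundary layers on a half line in \cite{HPWZ}. Liu, Peng and Wang \cite{LPW2} assumed \eqref{lin} for all $\rho>0$ and proved that weak diffusion waves between two positive densities attract small smooth perturbations. This extends the theorem of Hsiao and Liu \cite{HL} on damped gas flow. For the damped Euler equations without chemotaxis, large entropy solutions with vacuum were studied in \cite{HP,ES}.

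Patterns arise when \eqref{lin} fails. For the standard pressure
\[
p(\rho)=\kappa\rho^\gamma,\qquad \gamma>2,
\]
it fails at all low densities. There are then steady aggregates surrounded by vacuum \cite{BCR}, and computations show long-lived states with several aggregates \cite{NRT}. The diffusion equation used in \cite{LPW2} is backward parabolic at low density. For the overdamped version of \eqref{sys}, Kim, Mellet and Wu \cite{KMW} found a double-well structure in the energy and derived a Stefan problem as the large-scale limit, under an assumption of convergence of the energy; see \cite{Mellet,Roz} for the next time scale. For the Cahn--Hilliard equation, relaxation to a stationary interface was proved in \cite{OSW} under an energy bound that excludes additional interfaces. We know of no earlier result on the long-time behaviour of large solutions of \eqref{sys} in the pattern-forming regime. In this paper we determine it for a dense cell layer facing an empty substrate.

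We measure time, length, density and concentration in the units $1/b$, $\sqrt{D/b}$, $Db^2/(a\mu)$ and $Db/\mu$. This changes $\kappa$ and $\alpha$ and gives $\mu=D=a=b=1$, which we assume from now on. We write $m=\rho u$. The domain is $\Omega=\R\times\mathbb T^{n-1}$, with $\Omega=\R$ if $n=1$, and $x$ is its unbounded coordinate. Set
\[
q(\rho)=p(\rho)-\tfrac12\rho^2,\qquad \rho_*=(2\kappa)^{-1/(\gamma-2)},
\]
so that $q<0$ on $(0,\rho_*)$ and $q>0$ on $(\rho_*,\infty)$. Fix $\rho_+>\rho_*$. The initial data satisfy
\begin{equation}\label{data}
\begin{gathered}
\rho_0\ge0,\quad \rho_0,u_0\in L^\infty,\quad \phi_0\in W^{1,\infty},\quad
\sqrt{\rho_0}\,u_0,\ \phi_0-\rho_0,\ \nabla\phi_0\in L^2,\\
\int_{x<0}(1+|x|)\rho_0+\int_{x>0}(\rho_0-\rho_+)^2<\infty .
\end{gathered}
\end{equation}

The asymptotic profile has two parts. On the scale $\sqrt t$ one expects $\phi\approx\rho$ and Darcy's law, with the unstable densities $(0,\rho_*)$ replaced by a jump. This gives the one-phase Stefan problem
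\begin{equation}\label{stefan}
\left\{\begin{aligned}
&\bar\rho_t+(\bar\rho\bar u)_x=0,\quad q(\bar\rho)_x=-\alpha\bar\rho\bar u &&\text{for }x>\bar X(t),\\
&\bar\rho=\rho_*,\quad \bar u=\dot{\bar X}&&\text{at }x=\bar X(t)+,\\
&\bar\rho=0\ \text{ for }x<\bar X(t),\qquad \bar\rho(+\infty,t)=\rho_+ .
\end{aligned}\right.
\end{equation}
Lemma \ref{wave} provides a self-similar solution with $\bar X(t)=-\sigma\sqrt{1+t}$, $\sigma>0$. On the unit scale the jump is resolved by a steady state. Put
\[
\Pi(\rho)=\frac{p(\rho)}{\gamma-1},\qquad h_*=\Pi'(\rho_*)-\rho_*<0,\qquad
W(\rho)=\Pi(\rho)-\tfrac12\rho^2-h_*\rho,
\]
\[
F(\phi)=\min_{\rho\ge0}\big[W(\rho)+\tfrac12(\rho-\phi)^2\big],\qquad
\cR(\phi)=(\Pi')^{-1}\big((\phi+h_*)_+\big).
\]
Let $\Phi$ solve $\Phi'=\sqrt{2F(\Phi)}$ with $\Phi(0)=\rho_*/2$. Then $(\cR(\Phi),0,\Phi)$ is a steady state joining vacuum to $\rho_*$, and its density vanishes on a half line. For a position $X(t)$ we define the \emph{diffusion front}
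\begin{equation}\label{front}
\rho^\sharp=\cR\big(\Phi(x-X(t))\big)+(\bar\rho-\rho_*)_+,\qquad
\phi^\sharp=\Phi(x-X(t))+(\bar\rho-\rho_*)_+ .
\end{equation}

An \emph{entropy solution} is a distributional solution of \eqref{sys} such that $\rho\ge0$, the functions $\rho,u,\phi,\nabla\phi$ are bounded on bounded time intervals, and
\begin{equation}\label{entropy}
\big(\tfrac12\rho|u|^2+\Pi(\rho)\big)_t+\nabla\cdot\big(m(\tfrac12|u|^2+\Pi'(\rho))\big)\le m\cdot\nabla\phi-\alpha\rho|u|^2 .
\end{equation}
The initial data are included in the weak forms of \eqref{sys} and \eqref{entropy}. We take $(\rho,m)$ weakly continuous in time. By parabolic regularity, $\phi_t$ and $\nabla^2\phi$ are uniformly locally square integrable on bounded time intervals.

\begin{theorem}\label{main}
Let $n=1$, $\gamma>2$, $\rho_+>\rho_*$, and assume \eqref{data}. Then \eqref{sys} has a global entropy solution. For every entropy solution there is a function
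\[
X(t)=-\sigma\sqrt t+o(t^{1/4})
\]
such that, as $t\to\infty$,
\begin{equation}\label{conv}
\|\rho-\rho^\sharp\|_{L^2(\R)}+\|\rho-\rho^\sharp\|_{L^1(-\infty,X(t))}+\|\sqrt\rho\,u\|_{L^2(\R)}+\|\phi-\phi^\sharp\|_{H^1(\R)}\longrightarrow0 .
\end{equation}
\end{theorem}

There is no restriction on the size of the data or on the strength of the wave. The data may contain any number of detached aggregates and of holes in the layer. Since \eqref{conv} holds without rescaling, it shows that all of them disappear and exactly one interface remains. The threshold cannot be included: for $\rho_+=\rho_*$ the steady state above does not advance. Note that $\rho_*$ is strictly larger than the threshold $(\gamma\kappa)^{-1/(\gamma-2)}$ given by \eqref{lin}.

\begin{theorem}\label{multi}
Let $n\ge2$, $\gamma>2$, $\rho_+>\rho_*$, and assume \eqref{data}. Suppose $\sigma<2$, which holds if $q(\rho_+)<2\alpha\rho_*$. Then every entropy solution satisfies
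\[
\frac1{\sqrt{1+t}}\int_\Omega\Big(|\rho-\bar\rho|^2+\rho|u|^2+|\phi-\bar\rho|^2+|\nabla\phi|^2\Big)\le C(1+t)^{-(4-\sigma^2)/16}.
\]
\end{theorem}

In the original variables, $\sigma<2$ says that the front travels less than $2\sqrt{Dt}$ in time $t$. For $n\ge2$ we prove neither the existence of solutions nor the fine structure \eqref{conv}.

Section \ref{s2} constructs the front and reduces Theorem \ref{main} to a sharp energy bound. Section \ref{s3} contains the existence proof, the relative energy inequality and the proof of Theorem \ref{multi}. Section \ref{s4} describes the solution at times of small dissipation. Section \ref{s5} proves the energy bound and Theorem \ref{main}.

\section{Reformulation of the problem}\label{s2}

\noindent{\it Notations.} The positive constants $C,c$ do not depend on time, and $A\sim B$ means $cB\le A\le CB$. The $L^2$ norm is $\|\cdot\|$. For a function $G$ we write $G(\rho|r)=G(\rho)-G(r)-G'(r)(\rho-r)$. We also set
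\[
\Gamma(x)=\tfrac12e^{-|x|},\qquad \nu=-\dot{\bar X}=\frac{\sigma}{2\sqrt{1+t}},\qquad
\omega=\min\Big\{1,\frac{|x-\bar X|}{\sqrt{1+t}}\Big\}.
\]

\subsection{The diffusion front}
We have $\rho W'-W=q$, $\rho W''=q'$ and $p'(\rho_*)=\gamma\rho_*/2$. The function $W/\rho$ is strictly convex with minimum $0$ at $\rho_*$. Hence $W\sim\rho(\rho-\rho_*)^2$ on $[0,\rho_*]$, and $W''\sim\rho^{\gamma-2}$ for $\rho\ge\rho_*$. The minimum defining $F$ is attained at $\cR(\phi)$, and
\begin{equation}\label{F}
F'=\phi-\cR,\qquad F=\tfrac12\phi^2-p(\cR),\qquad
W(\rho)+\tfrac12(\rho-\phi)^2\ge F(\phi)+c|\rho-\cR(\phi)|^\gamma .
\end{equation}
The only zeros of $F$ are $0$ and $\rho_*$. Moreover $F=\phi^2/2$ for $\phi\le-h_*$, and $F''(\rho_*)=1-2/\gamma>0$. So $g=\sqrt{2F}\,\one_{[0,\rho_*]}$ is Lipschitz, and $\Phi$ increases from $0$ to $\rho_*$ with exponential tails. The energy of the layer is
\[
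c_0=\int_0^{\rho_*}g=\int_\R\Phi'^2=\int_\R\big(F(\Phi)+\tfrac12\Phi'^2\big).
\]

\begin{lemma}\label{wave}
Problem \eqref{stefan} has a solution with $\bar X=-\sigma\sqrt{1+t}$ and $0<\sigma^2\le2q(\rho_+)/(\alpha\rho_*)$, in which $\bar\rho$ and $\sqrt{1+t}\,\bar u$ depend only on $\xi=x/\sqrt{1+t}$. For $x>\bar X$ we have $\bar\rho_x>0$, $\bar\rho-\rho_*\sim\omega$, $-\nu\le\bar u<0$, $\bar u_x>0$ and
\[
(1+t)^{1/2}|\bar u|+(1+t)\bar u_x+(1+t)^{3/2}(|\bar u_{xx}|+|\bar u_t|)\le Ce^{-c\xi^2}.
\]
Moreover,
\begin{equation}\label{ux}
\bar u_x\sim\frac{\omega}{1+t}\quad(\bar X<x\le0),\qquad \bar u^2\le C\bar u_x\quad(x\ge0).
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma>0$ solve
\[
q(\varrho)_y=\alpha U,\qquad U_y=-\frac{\alpha yU}{2\varrho^2q'(\varrho)},\qquad \varrho(0)=\rho_*,\quad U(0)=\frac\sigma2 .
\]
Then $0<U\le\sigma/2$, so $c\le\varrho^2q'(\varrho)\le C_\sigma(1+y)^{1+1/\gamma}$. Therefore
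\[
\tfrac\sigma2e^{-Cy^2}\le U\le C_\sigma\exp(-c_\sigma y^{1-1/\gamma}),
\]
locally uniformly in $\sigma$. It follows that $q(\varrho(\infty))=\alpha\int_0^\infty U$ is continuous in $\sigma$, and tends to $0$ as $\sigma\to0$ and to $\infty$ as $\sigma\to\infty$. Choose $\sigma$ with $\varrho(\infty)=\rho_+$. As $\varrho$ is bounded, $U$ has Gaussian decay.

Put $\xi=y/\varrho-2U$. Then $\xi(0)=-\sigma$ and $\xi_y=1/\varrho$. Direct substitution shows that $\bar\rho=\varrho$ and $\bar u=-U/\sqrt{1+t}$ solve \eqref{stefan}. The estimates follow from the equations and from $(1+t)\bar u_x=-\varrho U_y\sim yU$. Finally, $2\varrho U=y-\varrho\xi\ge\rho_*\sigma$ for $-\sigma<\xi<0$, so $q(\rho_+)=\alpha\int\varrho U\,d\xi\ge\alpha\rho_*\sigma^2/2$.
\end{proof}

\subsection{Reformulation of the problem}
Let $\bar q=q(\bar\rho)$, and let $\bar h=W'(\bar\rho)$ for $x>\bar X$. We continue $\bar u$ and $\bar h$ into the vacuum by
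\[
\bar u=-\nu,\qquad \bar h=\alpha\nu(x-\bar X)\qquad(x<\bar X).
\]
Then $\bar h_x=-\alpha\bar u$ and $\bar q_t=\bar\rho\bar h_t$ everywhere. The derivative $\bar u_x$ is nonnegative and Lipschitz, and
\begin{equation}\label{ht}
-\bar h_t=-\alpha\bar u^2+q'(\bar\rho)\bar u_x\one_{x>\bar X}-\frac{|\bar h|}{2(1+t)}\one_{x<\bar X}.
\end{equation}
The relative energy is
\[
H(t)=\int_\Omega\eta,\qquad \eta=\tfrac12\rho|u|^2+w+\tfrac12(\rho-\phi)^2+\tfrac12|\nabla\phi|^2,\qquad w=W(\rho)-\bar h\rho+\bar q .
\]
By the properties of $W$,
\begin{equation}\label{w}
\begin{aligned}
&x<\bar X:&&w=W(\rho)+|\bar h|\rho,\\
&x>\bar X:&&w=W(\rho|\bar\rho)=W(\rho)+\bar h(\rho_*-\rho)+W(\rho_*|\bar\rho),\\
&&&w\sim\min\{1,\rho+\omega\}(1+\rho)^{\gamma-2}(\rho-\bar\rho)^2 .
\end{aligned}
\end{equation}
Thus \eqref{data} gives $H(0)<\infty$, and
\begin{equation}\label{pointwise}
\rho^\gamma+\phi^2\le C(1+\eta),\qquad q(\rho)\ge\bar q-C\sqrt w .
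\end{equation}
The function $\rho\one_{x<\bar X}+(\rho-\bar\rho)^2$ is at most $C\min\{1+w,w/\omega\}$. Splitting at $|x-\bar X|=(1+t)^{1/4}H^{1/2}$ gives
\begin{equation}\label{coerc}
\int_{x<\bar X}\rho+\|\rho-\bar\rho\|^2\le C\big(H+(1+t)^{1/4}H^{1/2}\big).
\end{equation}
Since $q''$ is increasing, the quotient $q(\rho|r)/(\rho-r)^2$ is smallest at $\rho=0$. Evaluating it there gives
\begin{equation}\label{qconv}
q(\rho|r)\ge\tfrac{\gamma-2}2(\rho-r)^2\qquad(\rho\ge0,\ r\ge\rho_*).
\end{equation}

The convergence in Theorem \ref{main} will follow from the next bound, which leaves room for only one interface.

\begin{proposition}\label{key}
Under the assumptions of Theorem \ref{main}, every entropy solution satisfies $\limsup_{t\to\infty}H(t)\le c_0$.
\end{proposition}

We outline the proof. The starting point is the relative energy method of Dafermos and DiPerna \cite{Daf,DiP}, with the chemotactic force written as the divergence of a stress as in \cite{LT}. As for rarefaction waves, the sign of $\bar u_x$ and \eqref{qconv} make the main quadratic error dissipative for waves of any strength. One harmful term remains, $\int\bar u\phi_t\phi_x$, which comes from the lag of the attractant behind the cells. It has the critical size $H/t$.

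Two facts control this term. First, a gap between aggregates cannot transmit a positive stress. So the front cannot push detached cells ahead of it, and their mass appears as an extra dissipation. Second, on the last interface the term is a time derivative up to small errors. Both facts hold for time averages on windows of small dissipation. We use them to prove in turn that $H=o(\sqrt t)$, that $H=O(t^{1/200})$, and that $\limsup H\le c_0$.

The potentials $W$ and $F$ are those of \cite{KMW,Mellet}. The multiplier in Lemma \ref{avg} comes from the div-curl argument of compensated compactness. The treatment of low frequencies in Lemma \ref{static} follows Schonbek's splitting idea \cite{Sch}. The last step uses the Modica--Mortola inequality \cite{Mod}.

\section{Global existence and the relative energy inequality}\label{s3}

\begin{proposition}[Global existence]\label{exist}
If $n=1$ and \eqref{data} holds, there is a global entropy solution.
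\end{proposition}

\begin{proof}
Let $\theta=(\gamma-1)/2$ and $k=\sqrt{\kappa\gamma}/\theta$. The weak entropies of the homogeneous isentropic Euler equations are
\[
\eta_\psi=\rho\int_{-1}^1\psi(u+k\rho^\theta s)(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}\,ds .
\]
They are convex in $(\rho,m)$ when $\psi$ is convex. Denote their fluxes by $J_\psi$. We use two results of \cite{LPS,LPT}.
\begin{itemize}
\item Bounded data have a global solution that satisfies the entropy inequality for every convex $\psi$, and $\sup(|u|+k\rho^\theta)$ stays below its initial value.
\item If $(\rho_j,u_j)$ is bounded and $\partial_t\eta_\psi+\partial_xJ_\psi$ is precompact in $H^{-1}_{\rm loc}$ along this sequence for every smooth $\psi$, then a subsequence of $(\rho_j,m_j)$ converges almost everywhere.
\end{itemize}

We use fractional steps, as in \cite{DCL}. On each time step of length $\Delta t$ solve the homogeneous Euler equations, and solve the equation for $\phi$ with the resulting density. At the end of the step replace $u$ by $e^{-\alpha\Delta t}u+\int\phi_x\,ds$, the integral being over that step.

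Let $A(t)$ be the supremum of $|u|+k\rho^\theta$ up to time $t$. Mass moves with speed at most $A$, so $\int_x^{x+1}\rho\le C(1+tA)$. Duhamel's formula gives
\[
\|\phi_x(t)\|_{L^\infty}\le C+C\int_0^te^{-s}\min\big\{s^{-1/2}A^{1/\theta},(s^{-1}+s^{-1/2})(1+tA)\big\}ds\le C(1+tA)\log(e+A).
\]
Each step increases $A$ by at most $\Delta t$ times this quantity. Solutions of $A'=C(1+tA)\log(e+A)$ are global, so the approximations are uniformly bounded on bounded time intervals.

Each update changes $\eta_\psi$ by $O(\Delta t)$. Hence the entropy productions are locally bounded measures for convex $\psi$, and by taking differences for all smooth $\psi$. They are also bounded in $W^{-1,\infty}$. Murat's lemma gives precompactness in $H^{-1}_{\rm loc}$. So $(\rho,m)$ converges almost everywhere along a subsequence, and $\phi_x$ converges locally uniformly for $t>0$. The values of $(\rho,m)$ at the update times have the same weak limit, by weak equicontinuity in time. Thus the limit solves \eqref{sys}. An update changes the kinetic energy by $m\int\phi_x\,ds-\alpha\Delta t\,m^2/\rho+O(\Delta t^2)$. Since $m^2/\rho$ is convex, the limit satisfies \eqref{entropy}.
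\end{proof}

From now on we fix an entropy solution, in any dimension. Define
\begin{gather*}
\cG=\alpha\int\rho|u-\bar ue_1|^2+\int\bar u_x\,q(\rho|\bar\rho)+\frac1{2(1+t)}\int_{x<\bar X}|\bar h|\rho,\qquad \cA=\cG+\|\phi_t\|^2,\\
\cD=\alpha\int\rho|u|^2+\|\phi_t\|^2,\qquad \Lambda=\tfrac23\cG+\int(\phi_t^2+\bar u\phi_t\phi_x).
\end{gather*}
The next proof shows that $H$ agrees almost everywhere with a function of locally bounded variation whose jumps are downward. We use its right-continuous version. By weak lower semicontinuity, upper bounds for this version hold for the original $H$ at every time. For large $T$ put
\[
M=M(T)=1+\sup_{[T,2T]}H .
\]

\begin{lemma}\label{rel}
We have $H(t)\le C\sqrt{1+t}$. For large $T$ and $T\le t_1<t_2\le2T$,
\begin{equation}\label{basic}
H(t_2)+\int_{t_1}^{t_2}\big(\tfrac13\cG+\Lambda\big)\le H(t_1)+CT^{-1/4}M .
\end{equation}
Moreover $\Lambda\ge-CM/T$ and $\cD\le2\cA+CT^{-1/2}$ on $[T,2T]$, and
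\begin{equation}\label{budget}
\int_T^{2T}\cA\le CM,\qquad M\le C(1+H(T)).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} Combining \eqref{entropy} with the equations for $\rho$ and $\phi$ gives
\begin{gather*}
\eta_t+\nabla\cdot J\le-\alpha\rho|u|^2-\phi_t^2+\alpha\bar um_1-\bar h_t(\rho-\bar\rho),\\
J=m\big(\tfrac12|u|^2+W'(\rho)-\bar h+\rho-\phi\big)-\phi_t\nabla\phi .
\end{gather*}
On a bounded time interval, \eqref{w} gives $|J|\le C(\eta+\one_{|x|\le C}+|\phi_t|\sqrt\eta)$. There the last two terms of the inequality are bounded by $C\eta$ plus an integrable function. Test with $\exp(-\sqrt{1+x^2}/j)$, apply Gronwall's inequality and let $j\to\infty$. Using \eqref{ht}, we find that $H$ is finite and
\begin{equation}\label{E}
H'+\cD+\frac1{2(1+t)}\int_{x<\bar X}|\bar h|\rho\le\alpha\int\big(\bar um_1-\bar u^2(\rho-\bar\rho)\big)+\int\bar u_xq'(\bar\rho)(\rho-\bar\rho).
\end{equation}
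Now $\bar um_1-\rho\bar u^2\le\frac12\rho|u|^2$ and $\|(\rho-\bar\rho)_+\|_{L^2(x>\bar X)}^2\le CH$. Hence
\[
H'\le C(1+t)^{-1/2}+C(1+t)^{-3/4}H^{1/2},
\]
and $H\le C\sqrt{1+t}$. By \eqref{coerc}, $\int\rho\bar u^2\le C(1+t)^{-1/2}$, which gives the bound for $\cD$.

{\bf Step 2.} By the equation for $\phi$,
\begin{equation}\label{mom}
m_t+\nabla\cdot(\rho u\otimes u+\mathbb S)=\phi_t\nabla\phi-\alpha m,\qquad
\mathbb S=\big(p-\tfrac12\phi^2-\tfrac12|\nabla\phi|^2\big)I+\nabla\phi\otimes\nabla\phi .
\end{equation}
Test this with $\bar ue_1$ and subtract the result from \eqref{E}. Since $\alpha\int\bar\rho\bar u^2=\int\bar q\bar u_x$, we obtain
\begin{multline*}
\Big(H-\int\bar um_1\Big)'+\alpha\int\rho|u-\bar ue_1|^2+\int(\phi_t^2+\bar u\phi_t\phi_x)+\frac1{2(1+t)}\int_{x<\bar X}|\bar h|\rho\\
+\int\bar u_x\big(\rho u_1^2+\mathbb S_{11}-\bar q-q'(\bar\rho)(\rho-\bar\rho)\big)\le-\int\bar u_tm_1 .
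\end{multline*}
The equation for $\phi$ also gives
\[
\mathbb S_{11}=q(\rho)+\tfrac12(\rho-\phi)^2+\tfrac12|\nabla\phi|^2+\phi_x^2+\phi\phi_t-\nabla\cdot(\phi\nabla\phi).
\]
As $\bar u_x\ge0$, it follows that
\[
\Big(H-\int\bar um_1\Big)'+\tfrac13\cG+\Lambda\le-\int\big(\bar u_tm_1+\bar u_x\phi\phi_t+\bar u_{xx}\phi\phi_x\big).
\]

{\bf Step 3.} On $[T,2T]$, Lemma \ref{wave}, \eqref{pointwise} and \eqref{coerc} give
\[
T^{1/4}\|\sqrt\rho\,\bar u\|+T^{3/4}\|\bar u_x\phi\|+T^{5/4}\big(\|\bar u_{xx}\phi\|+\|\sqrt\rho\,\bar u_t\|\big)\le C .
\]
So \eqref{basic} holds with the error $CT^{-1/4}\big(M+\int_T^{2T}\|\phi_t\|^2\big)^{1/2}$. Young's inequality gives $\Lambda\ge\frac12\cA-CH/T$. This yields first $\int_T^{2T}\cA\le CM$ and then \eqref{basic}. Gronwall's inequality gives $M\le C(1+H(T))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
We have $\Lambda\ge-\frac14\nu^2\|\phi_x\|^2\ge-\sigma^2H/(8t)$. By Lemma \ref{rel},
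\[
1+H(t)\le(1+CT^{-1/4})(t/T)^{\sigma^2/8}(1+H(T))\qquad(T\le t\le2T).
\]
Iteration over dyadic intervals gives $H\le C(1+t)^{\sigma^2/8}$. Now apply \eqref{coerc}.
\end{proof}

\section{The solution at times of small dissipation}\label{s4}

From now on $n=1$. Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$, $\int\chi=1$ and $\chi'^2\le C\chi$. For $\tau\ge1$ and $t\in[T+\tau,2T-2\tau]$ put $\chi_\tau(s)=\tau^{-1}\chi((s-t)/\tau)$ and
\[
\hat v=\av v=\int\chi_\tau(s)v(s)\,ds,\qquad v^*=\frac1\tau\int_{t-\tau}^{t+2\tau}v(s)\,ds .
\]
Outside an average, barred quantities and $\nu$ are evaluated at time $t$. Let
\begin{gather*}
\Sigma=\av{\rho u^2+p(\rho)-\tfrac12\phi^2+\tfrac12\phi_x^2},\qquad f=\av{\phi_t},\qquad \tilde\phi=\phi-\hat\phi,\\
d=\int_t^{t+\tau}(\rho u^2+\phi_t^2)\,ds,\qquad Q=\av{(p(\rho)-p(\hat\rho))(\rho-\hat\rho)} .
\end{gather*}
Averaging \eqref{mom} and the equation for $\phi$ gives
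\begin{equation}\label{ode}
\Sigma_x=\av{\phi_t\phi_x}-\alpha\hat m-\av{m_t},\qquad \hat\phi-\hat\phi_{xx}=\hat\rho-f,\qquad
\Sigma=p(\hat\rho)-\tfrac12\hat\phi^2+\tfrac12\hat\phi_x^2+r,
\end{equation}
where $\av{m_t}=-\int\chi_\tau'm\,ds$ and $r=\av{\rho u^2+p(\rho|\hat\rho)-\frac12\tilde\phi^2+\frac12\tilde\phi_x^2}$. We have $\Sigma(-\infty)=0$. With $C$ independent of $\tau$,
\begin{equation}\label{inertia}
|\av{m_t}|\le\frac C\tau\,\hat\rho^{1/2}\Big(\frac1\tau\int_t^{t+\tau}\rho u^2\,ds\Big)^{1/2}.
\end{equation}

In this section we consider times $t$ such that
\begin{equation}\label{hyp}
\int_{t-\tau}^{t+2\tau}\cD\le\delta,\qquad\text{where }T^{-1/2}\le\delta=\delta(T)\to0\text{ and }\delta M\text{ is bounded}.
\end{equation}
Limits and $o(1)$ refer to $T\to\infty$, uniformly in such $t$. Constants in this section may depend on $\tau$ and on the bound for $\delta M$. We write $o_R(1)$ for a quantity whose absolute value has an upper limit, as $T\to\infty$, that tends to zero as $R\to\infty$.

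\begin{lemma}\label{avg}
Assume \eqref{hyp}. On $\R\times[t,t+\tau]$,
\begin{equation}\label{unif}
|\phi|+|\Sigma|+\av{\rho^\gamma+\rho u^2+\phi_x^2}\le C .
\end{equation}
If $\delta M\to0$, this holds for large $T$ with $C$ independent of $\tau$. Moreover $\Sigma_x^2+f^2\le Cd$, and
\begin{equation}\label{lower}
\Sigma\ge\bar q-C(\delta M)^{1/4}.
\end{equation}
For $\zeta=e^{-|x-x_0|}$ with any $x_0$, and hence also for $\zeta=1$,
\begin{equation}\label{fluct}
\int\zeta\big(Q+\av{\tilde\phi^2+\tilde\phi_x^2}+|r|^{1+1/\gamma}\big)\le C\int\zeta d .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} On any interval of length $M$, the mean of $|\Sigma|$ is bounded independently of $\tau$, by \eqref{pointwise}. By \eqref{ode}, the oscillation of $\Sigma$ there is at most $C\sqrt{\delta M}$. So $\Sigma$ is bounded. Also $\|\tilde\phi\|^2\le C\delta$ and $\|\tilde\phi_x\|^2\le CM$, so $|\tilde\phi|\le C(\delta M)^{1/4}$. From $p(\hat\rho)\le\Sigma+\frac12\av{\phi^2}$ and $\hat\phi=\Gamma*(\hat\rho-f)$ we get
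\[
\|\hat\phi\|_{L^\infty}\le C\big(1+\|\hat\phi\|_{L^\infty}^{2/\gamma}\big).
\]
Since $\gamma>2$, $\hat\phi$ is bounded, and \eqref{unif} follows. All terms depending on $\tau$ in this argument tend to zero with $\delta M$. Then \eqref{ode} gives $\Sigma_x^2+f^2\le Cd$. Applying the argument to shifted windows inside $[t-\tau,t+2\tau]$ also gives
\begin{equation}\label{flat}
\int_t^{t+\tau}(\rho+\rho u^2)\,ds\le C .
\end{equation}

By \eqref{pointwise}, $p(\rho)-\frac12\phi^2\ge q(\rho)+\phi(\rho-\phi)\ge\bar q-C\sqrt\eta$. Average this over $(x,x+\ell)$ and in time. As $\bar q$ is nondecreasing in $x$ and $|\bar q_t|\le C/T$, we get
\[
\Sigma(x)\ge\bar q(x)-C\sqrt{M/\ell}-C\sqrt{\ell\delta}-C/T .
\]
The choice $\ell=\sqrt{M/\delta}$ proves \eqref{lower}.

{\bf Step 2.} Let $N(x,s)=\int_{-\infty}^x(\rho(s)-\hat\rho)$. Then $N_s=-m$ and $\av N=0$. By \eqref{flat},
\begin{equation}\label{N}
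|N|\le\int_t^{t+\tau}|m|\,ds\le C\min\{1,\sqrt d\}.
\end{equation}
We have $\tilde\phi-\tilde\phi_{xx}=N_x-(\phi_t-f)$. Testing with $\zeta\tilde\phi$ gives $\int\zeta\av{\tilde\phi^2+\tilde\phi_x^2}\le C\int\zeta d$.

Next test the momentum equation in \eqref{sys} with the Lipschitz function $\chi_\tau\zeta N$. Since $\rho u^2(\rho-\hat\rho)-m^2=-\hat\rho\rho u^2$,
\[
\int\zeta Q=\int\zeta\hat\rho\av{\rho u^2}-\int\zeta_x\av{(\rho u^2+p(\rho))N}-\int\zeta\av{\rho\phi_xN}+\iint\zeta(\alpha\chi_\tau-\chi_\tau')mN .
\]
The terms containing $\rho u^2$ or $m$ are at most $C\int\zeta d$. Since $\av{\rho^{\gamma-1}}\le C$,
\[
|\av{p(\rho)N}|=|\av{(p(\rho)-p(\hat\rho))N}|\le C\sqrt{Qd}.
\]
Finally,
\[
\int\zeta\av{\rho\phi_xN}=-\frac12\int\av{(\zeta\phi_x)_xN^2}+\int\zeta\hat\rho\av{\tilde\phi_xN}.
\]
This is $O(\int\zeta d)$ by \eqref{N} and $\av{|\phi_{xx}|}\le C(1+\sqrt d)$. Hence $\int\zeta Q\le C\int\zeta d$. The bound for $r$ follows because $r$ is bounded and
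\[
p(\rho|\hat\rho)^{1+1/\gamma}\le C(\rho-\hat\rho)^2(\rho+\hat\rho)^{\gamma-1}\le C(p(\rho)-p(\hat\rho))(\rho-\hat\rho).\qedhere
\]
\end{proof}

Lemma \ref{avg} gives compactness. Take any sequence of times satisfying \eqref{hyp} with $T\to\infty$, and any spatial translations. Along a subsequence, $\hat\phi\to\varphi$ in $C^1_{\rm loc}$, $\hat\rho\to\varrho$ in $L^\gamma_{\rm loc}$, and $\Sigma$ tends locally uniformly to a constant $\Sigma_\infty$. The limit is a bounded solution on $\R$ of
\begin{equation}\label{steady}
\varphi-\varphi''=\varrho\ge0,\qquad p(\varrho)-\tfrac12\varphi^2+\tfrac12\varphi'^2=\Sigma_\infty .
\end{equation}

\begin{lemma}\label{liouville}
Let $(\varrho,\varphi)$ be a bounded solution of \eqref{steady} with $\Sigma_\infty\ge0$.
\begin{itemize}
\item[(i)] If $\Sigma_\infty>0$ or $\inf\varphi>0$, then $\varphi=\varrho$ is a constant, $\varphi\ge\rho_*$, and $q(\varphi)=\Sigma_\infty$.
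\item[(ii)] If $\varphi(0)=\rho_*/2\le\varphi$ on $[0,\infty)$, then $(\varrho,\varphi)=(\cR(\Phi),\Phi)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\varphi=\Gamma*\varrho\ge0$ and $\varphi\in C^2$. There is a minimizing sequence for $\varphi$ along which $\varphi'\to0$ and $\liminf\varphi''\ge0$. It gives $\Sigma_\infty\le q(\inf\varphi)$. Likewise $q(\sup\varphi)\le\Sigma_\infty$. In case (i) it follows that $\inf\varphi\ge\rho_*$. As $q$ is increasing on $[\rho_*,\infty)$, $\varphi$ is constant.

In case (ii), part (i) forces $\Sigma_\infty=0$, so $\varphi\le\rho_*$. Applying (i) to limits of translates shows that $\varphi,\varrho\to\rho_*$ at $+\infty$. Let $(x_0,\infty)$ be the maximal half line on which $\varrho>0$. Differentiating the second equation of \eqref{steady} gives $\Pi'(\varrho)-\varphi=h_*$ there. By \eqref{F}, $\varphi''=F'(\varphi)$ and $\varphi'^2=2F(\varphi)$. Since $\varphi$ is not constant, it is a translate of $\Phi$ on $(x_0,\infty)$. Thus $x_0$ is finite and $\varphi'(x_0)=\varphi(x_0)$. But
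\[
\varphi(x_0)-\varphi'(x_0)=\int_{-\infty}^{x_0}e^{x-x_0}\varrho\,dx .
\]
So $\varrho=0$ to the left of $x_0$, and $\varphi=\Phi$.
\end{proof}

When $\delta M\to0$, \eqref{lower} gives $\Sigma\ge-o(1)$. We then define $z=q^{-1}(\Sigma)\ge\rho_*-o(1)$, using the increasing branch of $q$. It satisfies $\|z_x\|^2\le C\delta$.

\begin{lemma}\label{structure}
Assume \eqref{hyp} with $\delta M\to0$. There is a point $Z(t)$ with the following properties, for every large fixed $R$.
\begin{itemize}
\item[(a)] On $|x-Z|\le R$, the function $\hat\phi-\Phi(\cdot-Z)$ tends to zero in $C^1$, and the integral of $\av{|\rho-\cR(\Phi(\cdot-Z))|^\gamma}$ tends to zero. On each interval of such times $Z$ is $C^1$, and
\begin{equation}\label{Zdot}
\int f\,\Phi'(x-Z)\,dx=-(c_0+o(1))\dot Z .
\end{equation}
\item[(b)] $\int_{Z+R}^\infty\av{(1+\rho)^{\gamma-2}(\rho-z)^2+(\phi-z)^2+\phi_x^2}\,dx=o_R(1)$.
\item[(c)] There is $Y\in[Z-R-1,Z-R]$ such that $\Sigma(Y)\le o_R(1)\sqrt{d_0}$, where $d_0=\int e^{-|x-Z+R|}d\,dx$.
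\item[(d)] $|Z-\bar X|\le C\sqrt T(\delta M)^{1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $X_0$ be the last point at which $\hat\phi=\rho_*/2$. Compactness, \eqref{fluct} and Lemma \ref{liouville}(ii) give the convergence with $X_0$ in place of $Z$. Lemma \ref{liouville}(i) and compactness give
\begin{equation}\label{sup}
\sup_{x\ge X_0+R}\big(|\hat\phi-z|+|\hat\phi_x|\big)=o_R(1).
\end{equation}
In particular the crossing at $X_0$ is transversal, $\hat\phi\ge\rho_*/2+c$ on $[X_0+1,\infty)$, and $X_0$ is continuous in $t$. Define $Z$ as the unique point of $[X_0-1,X_0+1]$ with
\[
\int\big(\hat\phi(x+Z)-\Phi(x)\big)\Phi'(x)\,dx=0 .
\]
Then $Z-X_0=o(1)$, and the implicit function theorem gives \eqref{Zdot}.

(b) Put $\psi=\hat\phi-z$. By \eqref{ode}, $p(\hat\rho)-p(z)=z\psi+\frac12\psi^2-\frac12\hat\phi_x^2-r$. Therefore
\[
\hat\rho-z=\frac z{p'(z)}\psi+O(\psi^2+\hat\phi_x^2+|r|),\qquad
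-\hat\phi_{xx}+\Big(1-\frac z{p'(z)}\Big)\psi=O(\psi^2+\hat\phi_x^2+|r|+|f|).
\]
Here $z/p'(z)\le2/\gamma+o(1)$, and $\|r\|^2+\|f\|^2+\|z_x\|^2\le C\delta$. Also $\psi\in L^2(Z,\infty)$, because $H$ is finite. Multiply the second relation by $\psi$ and integrate over $(Z+R,\infty)$. By \eqref{sup} the cubic terms are absorbed and the boundary term is $o_R(1)$. Hence
\[
\int_{Z+R}^\infty\big(\psi^2+\hat\phi_x^2+(\hat\rho-z)^2\big)=o_R(1).
\]
Since $z\ge c$, we have $\av{(1+\rho)^{\gamma-2}(\rho-z)^2}\le C(Q+(\hat\rho-z)^2)$. Now use \eqref{fluct}.

(c) Let $I=[Z-R-1,Z-R]$, and put
\[
A_-(x)=\int_{-\infty}^xe^{x'-x}\hat\rho\,dx',\qquad A_+(x)=\int_x^\infty e^{x-x'}\hat\rho\,dx' .
\]
Then $(\Gamma*\hat\rho)^2-(\Gamma'*\hat\rho)^2=A_-A_+$. On $I$ we have $|\Gamma*f|+|\Gamma'*f|\le C\sqrt{d_0}$, and $|\hat\phi|+|\hat\phi_x|=o_R(1)$ by (a). Thus
\[
\Sigma\le p(\hat\rho)-\tfrac12A_-A_++|r|+o_R(1)\sqrt{d_0}\quad\text{a.e. on }I .
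\]
Let $V(x)$ be the integral of $\hat\rho$ over $I\cap(-\infty,x)$, and let $V_1=\int_I\hat\rho$. By (a), $V_1=o(1)$. Also $A_-A_+\ge cV(V_1-V)$ on $I$. On the set $I_1\subset I$ where $p(\hat\rho)>\frac12A_-A_+$, it follows that $V_x>c(V(V_1-V))^{1/\gamma}$. Hence
\[
|I_1|\le C\int_0^{V_1}\frac{dV}{(V(V_1-V))^{1/\gamma}}=CV_1^{1-2/\gamma}=o(1).
\]
By \eqref{fluct} we can choose $Y\in I\setminus I_1$ with $|r(Y)|\le Cd_0^{\gamma/(\gamma+1)}=o(1)\sqrt{d_0}$.

(d) By (c) and \eqref{lower}, $\bar q(Y)\le C(\delta M)^{1/4}$. Since $\bar q\sim\omega$ for $x>\bar X$, this bounds $Z-\bar X$ from above. Next, $\hat\phi\ge\rho_*/2$ to the right of $Z+1$. So \eqref{coerc} gives $\bar X-Z\le CT^{1/4}M^{1/2}$. This is at most $C\sqrt T(\delta M)^{1/4}$, because $M\le C\sqrt T\le CT\delta$.
\end{proof}

\section{The decay of the relative energy}\label{s5}

For $K\ge1$ define the set of \emph{quiet times}
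\[
\cQ=\{t\in[T+\tau,2T-2\tau]:\cA^*(t)\le KM/T\},\qquad \cQ(t_1,t_2)=\cQ\cap[t_1+\tau,t_2-2\tau].
\]
We always choose $K$ first, then $\tau$, then $R$, and finally let $T\to\infty$. In this section $C$ and $c$ are independent of $K,\tau,R$ unless a subscript is shown.

By \eqref{budget}, the times that are not quiet have measure at most $CT/K$. Since $\Lambda\ge-CM/T$, \eqref{basic} gives
\begin{equation}\label{quiet}
H(t_2)+\frac13\int_{t_1}^{t_2}\cG+\int_{\cQ(t_1,t_2)}\av\Lambda\,dt\le H(t_1)+\Big(\frac CK+o(1)\Big)M .
\end{equation}
At quiet times $\cD^*\le CKT^{-1/2}$, so \eqref{hyp} holds with $\delta=C_{K,\tau}T^{-1/2}$. During one window $\bar X$ changes by $o(1)$ and $\bar u$ by $O(\tau T^{-3/2})$. Freezing $\bar u$ at time $t$ therefore changes $\av\Lambda$ by $o(M/T)$, and we do so without further comment.

\begin{lemma}\label{first}
We have $H(t)=o(\sqrt t)$.
\end{lemma}

\begin{proof}
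Fix $\varepsilon>0$, let $t\in\cQ$, and put $I=\{x:\Sigma<\varepsilon\}$. By compactness and Lemma \ref{liouville}(i), $\hat\phi_x=o(1)$ uniformly outside $I$. By \eqref{coerc}, $\int_{x<\bar X}|\Sigma|\le C\sqrt T$. Hence $\int_{\R\setminus I}\bar u^2\le C_\varepsilon T^{-1/2}$. Together with \eqref{fluct} this gives
\[
\int_{\R\setminus I}\av{\phi_t^2+\bar u\phi_t\phi_x}\ge-\frac14\int_{\R\setminus I}\bar u^2\av{\phi_x^2}=o(T^{-1/2}).
\]
On $I$ we use \eqref{ode}:
\[
\int_I\bar u\av{\phi_t\phi_x}=\int_I\bar u\Sigma_x+\alpha\int_I\bar u\hat m+\int_I\bar u\av{m_t}.
\]
The first term equals $-\int_\R\bar u_x\min\{\Sigma,\varepsilon\}\ge-\varepsilon\nu$. The second is absorbed by $\frac23\av\cG$, since $\frac23(u-\bar u)^2+u\bar u\ge0$. By \eqref{inertia}, the third is at least $-C\sqrt K\,\tau^{-1}T^{-1/2}$.

Insert these bounds into \eqref{quiet}. For large $K$ and $\tau$, and then large $T$, we get $H(t)\le H(T)+C\varepsilon\sqrt T$ on $[T,2T]$. Dyadic iteration gives $\limsup H/\sqrt t\le C\varepsilon$.
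\end{proof}

Now $\delta M\to0$ at quiet times, so Lemma \ref{structure} applies, and $|Z-\bar X|=o(\sqrt T)$. The mass ahead of the last interface is
\[
P(t)=\int_{-\infty}^{Z-R}\hat\rho\,dx .
\]

\begin{lemma}\label{diss}
Let $\varepsilon>0$ and $K\ge1$. If $\tau$, $R$ and $T$ are large enough, then for $t\in\cQ$,
\[
\av\Lambda\ge\frac\alpha2\nu^2P+\max\Big\{-\frac CT,\ c_0\nu\big(\dot{\bar X}-\dot Z\big)\Big\}-\frac{\varepsilon M}T .
\]
\end{lemma}

\begin{proof}
Take $Y$ from Lemma \ref{structure}(c), and split $\int\av{\phi_t^2+\bar u\phi_t\phi_x}$ at $Y$ and $Z+R$. By Lemma \ref{structure}(b), the part over $x>Z+R$ is at least $-o_R(1)/T$. For $x<Z+R$ we have $\bar u=-(1+o(1))\nu$. Replacing $\bar u$ by $-\nu$ there costs $o(\nu)(M\cA^*)^{1/2}=o(M/T)$.

{\bf Step 1. The interface.} On $(Y,Z+R)$ we may replace $\phi_x$ by $\Phi'=\Phi'(x-Z)$, with an error $o(M/T)$. Also $\av{\phi_t^2}\ge f^2$, and
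\[
f^2-\nu f\Phi'\ge\max\big\{-\tfrac14\nu^2\Phi'^2,\ \nu f\Phi'-\nu^2\Phi'^2\big\}.
\]
Since $\|f\|^2\le CKM/T$, we can extend the integral of $\nu f\Phi'$ to $\R$ with an error $o_R(1)M/T$. By \eqref{Zdot}, this part contributes at least the maximum in the statement, minus $o_R(1)M/T$.

{\bf Step 2. The cells ahead of the interface.} By \eqref{ode},
\[
-\nu\int_{-\infty}^Y\av{\phi_t\phi_x}=-\nu\Sigma(Y)-\alpha\nu\int_{-\infty}^Y\hat m-\nu\int_{-\infty}^Y\av{m_t}.
\]
By \eqref{flat}, $d_0\le C_{K,\tau}M/T$. Hence $\nu\Sigma(Y)\le o_R(1)M/T$. Lemma \ref{structure}(a) gives $\int_{-\infty}^Y\hat\rho=P-o(1)$. Writing $m=\rho(u-\bar u)+\rho\bar u$ and using Young's inequality, we get
\[
-\alpha\nu\int_{-\infty}^Y\hat m\ge-\frac23\av\cG+\Big(\frac58-o(1)\Big)\alpha\nu^2P-\frac{o(M)}T .
\]
Averaging \eqref{N} over $(Y,Y+1)$ gives $\int_{-\infty}^Y\rho(s)\le P+1$ for $t\le s\le t+\tau$. So \eqref{inertia} yields
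\[
\nu\int_{-\infty}^Y|\av{m_t}|\le\frac C\tau\nu P^{1/2}\big(\cA^*+\nu^2(P+1)\big)^{1/2}\le\frac C\tau\Big(\nu^2P+\frac{KM}T\Big).
\]
Add these estimates and choose $\tau$, then $R$, large.
\end{proof}

\begin{lemma}\label{second}
We have $M\le T^{1/100}$ for large $T$. Given $\varepsilon>0$, if $K,\tau,R,T$ are large enough, then for $T\le t_1<t_2\le2T$,
\begin{equation}\label{mono}
H(t_2)+\frac13\int_{t_1}^{t_2}\cG+\frac cT\int_{\cQ(t_1,t_2)}P\,dt\le H(t_1)+\varepsilon M .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} Use the first entry of the maximum in Lemma \ref{diss}. By \eqref{quiet} and \eqref{budget},
\[
H(t)\le(1+C\varepsilon)H(T)+C\qquad(T\le t\le2T).
\]
For small $\varepsilon$, iteration gives $H(t)=O(t^{1/200})$.

{\bf Step 2.} Divide $[t_1+\tau,t_2-2\tau]$ into unit intervals, the last one possibly shorter. Discard those that contain a time $t$ with $\int_{t-\tau}^{t+2\tau}\cD>T^{-1/20}$. By \eqref{budget}, at most $C_\tau MT^{1/20}$ intervals are discarded. On them we use the first entry of the maximum, at a total cost $o(1)$.

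The remaining intervals form at most $C_\tau MT^{1/20}$ connected runs. On each run, Lemma \ref{structure} applies with $\delta=T^{-1/20}$. So $Z$ is $C^1$ there, $|Z-\bar X|=o(\sqrt T)$, and $|\dot Z|^2\le C\cA^*$. In a run that meets $\cQ$, let $s$ and $s'$ be its first and last quiet times. Then
\[
\int_s^{s'}\nu\big(\dot{\bar X}-\dot Z\big)=\big[\nu(\bar X-Z)\big]_s^{s'}-\int_s^{s'}\dot\nu(\bar X-Z).
\]
At quiet times Lemma \ref{structure}(d) gives $\nu|\bar X-Z|\le C_{K,\tau}T^{-1/8}M^{1/4}$. The boundary terms therefore sum to $O(M^{5/4}T^{1/20-1/8})=o(1)$. The last integrals sum to $o(1)$, as $|\dot\nu|\le CT^{-3/2}$.

The times in these intervals that are not quiet have measure at most $CT/K$. Their contribution is at most
\[
\frac CK+\frac C{\sqrt T}\Big(\frac TK\int_T^{2T}\cA\Big)^{1/2}\le\frac{CM}{\sqrt K}.
\]
So the integral of the maximum over $\cQ(t_1,t_2)$ is at least $-CM/\sqrt K-o(1)$. Lemma \ref{diss} and \eqref{quiet} now give \eqref{mono}.
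\end{proof}

It remains to bound the excess energy by the quantities dissipated in \eqref{mono}. Put
\[
B(T)=\int_0^{2T}(s/T)^{1/2}\,\cG(s)\,ds .
\]

\begin{lemma}\label{static}
For $t\in\cQ$ we have $\av H\le c_0+C\big(P+T\cG^*+B(T)\big)+o_R(1)$.
\end{lemma}

\begin{proof}
The kinetic energy contributes $O(\delta)=o(1)$. We estimate the rest on three regions.

{\bf Step 1. The regions $|x-Z|<R$ and $x<Z-R$.} On the first region $\bar h$ and $\bar q$ are $o(1)$. By Lemma \ref{structure}(a) and \eqref{fluct}, it contributes at most $c_0+o(1)$.

On the second region, $\av{\rho^\gamma}\le C(\hat\rho+Q)$. Multiplying the equation for $\hat\phi$ by $\hat\phi$ gives
\[
\int_{-\infty}^{Z-R}(\hat\phi^2+\hat\phi_x^2)\le CP+o_R(1).
\]
So $W(\rho)+\frac12(\rho-\phi)^2+\frac12\phi_x^2$ contributes at most $CP+o_R(1)$. Next, $\int_{x<\bar X}|\bar h|\rho\le CT\cG$. For $\bar X<x<0$, \eqref{ux} and \eqref{qconv} give
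\[
\bar q\le CT\bar u_x\le C\rho+CT\bar u_xq(\rho|\bar\rho).
\]
Hence $\bar q-\bar h\rho$ contributes at most $C(P+T\cG^*)$.

On $x>Z+R$ put $v=z-\max\{\bar\rho,\rho_*\}$. By \eqref{w} and Lemma \ref{structure}(b), this region contributes at most $C\|v\|_{L^2(Z+R,\infty)}^2+CT\cG^*+o_R(1)$. It remains to estimate $v$.

{\bf Step 2. The derivative of $v$.} We have $|v_x|\le C|\Sigma_x-\bar q_x|+C|\bar q_x||v|$, and
\[
\Sigma_x-\bar q_x=-\alpha\av{\rho(u-\bar u)}+\int\chi_\tau'\rho(u-\bar u)\,ds+\bar u\int\chi_\tau'(\rho-z)\,ds-\alpha\bar u(\hat\rho-\bar\rho)+\av{\phi_t\phi_x},
\]
where $\bar u$ is frozen at time $t$. The first two terms have squared $L^2$ norm at most $C\cG^*+o(1)/T$. By Lemma \ref{structure}(b), the third term and $\bar u(\hat\rho-z)$ have squared norm $o_R(1)/T$ on $(Z+R,\infty)$. By \eqref{ux} and \eqref{qconv},
\[
\|\bar uv\|_{L^2(0,\infty)}^2\le C\cG^*+o_R(1)/T .
\]
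The last term has squared $L^1$ norm at most $CKM^2/T=o(T^{-1/2})$. Finally, for every $L\ge1$,
\[
\int_{x<\bar X}\hat\rho\le CL+CT^{3/2}\cG^*/L,
\]
so $\big(\nu\int_{x<\bar X}\hat\rho\big)^2\le CT^{1/2}\cG^*+C/T$. Altogether, on $(Z+R,\infty)$,
\begin{equation}\label{vx}
|v_x|\le b_1+b_2+C\nu|v|\one_{x<0},\qquad T\|b_1\|^2+\sqrt T\,\|b_2\|_{L^1}^2\le CT\cG^*+o_R(1).
\end{equation}

{\bf Step 3. Low frequencies.} Let $\ell=\sqrt T$ and $\mathcal Kg(x)=\ell^{-1}\int\chi(x'/\ell)g(x+x')\,dx'$. For $s\le2T$, intervals of length $\ell$ carry mass at most $C\ell$, because $H\le C\ell$. Write $m-\bar\rho\bar u=\rho(u-\bar u)+(\rho-\bar\rho)\bar u$. The mass equation, the Cauchy--Schwarz inequality, \eqref{ux} and \eqref{qconv} give
\[
\|\partial_s\mathcal K(\rho-\bar\rho)\|_{L^2(0,\infty)}\le C\ell^{-1}\cG(s)^{1/2}.
\]
At $s=0$, $\mathcal K(\rho-\bar\rho)$ tends to zero in $L^2(0,\infty)$ as $\ell\to\infty$. Therefore, for $s\le2T$,
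\[
\|\mathcal K(\rho-\bar\rho)(s)\|_{L^2(0,\infty)}^2\le o(1)+\frac CT\Big(\int_0^{2T}\cG^{1/2}\Big)^2\le o(1)+CB(T).
\]
By Lemma \ref{structure}(b), $\|\mathcal Kv\|_{L^2(0,\infty)}^2\le CB(T)+o_R(1)$. By \eqref{vx},
\[
\|v-\mathcal Kv\|_{L^2(0,\infty)}\le\ell\|b_1\|+\ell^{1/2}\|b_2\|_{L^1}.
\]
Thus $\|v\|_{L^2(0,\infty)}^2\le C(T\cG^*+B(T))+o_R(1)$.

Choose $x_1\in(0,\ell)$ with $\ell v(x_1)^2\le\|v\|_{L^2(0,\ell)}^2$. The interval $(Z+R,x_1)$ has length at most $C\ell$, and $\nu\ell\le C$. Gronwall's inequality applied to \eqref{vx} gives
\[
|v|\le C\big(|v(x_1)|+\ell^{1/2}\|b_1\|+\|b_2\|_{L^1}\big)\quad\text{on }(Z+R,x_1).
\]
This yields the same bound for $\|v\|_{L^2(Z+R,0)}^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $\varepsilon>0$. Choose the parameters so that \eqref{mono} holds, $|\cQ|\ge T/2$, and the term $o_R(1)$ in Lemma \ref{static} is below $\varepsilon$. Put $\bar P=T^{-1}\int_\cQ P$. Averaging Lemma \ref{static} over $\cQ$, we find $t'\in[T,2T]$ with $H(t')\le c_0+C(\bar P+B(T))+\varepsilon$. Applying \eqref{mono} on $[t',2T]$ and on $[T,2T]$ gives
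\[
H(2T)\le c_0+C(\bar P+B(T))+2\varepsilon M,\qquad
H(2T)+\frac13\int_T^{2T}\cG+c\bar P\le H(T)+\varepsilon M .
\]
From $B(T)\le2^{-1/2}B(T/2)+\sqrt2\int_T^{2T}\cG$ we get
\[
\frac13\int_T^{2T}\cG\ge\frac16\big(B(T)-B(T/2)\big)+cB(T).
\]
Let $E(T)=H(T)+\frac16B(T/2)$. Using \eqref{budget}, we obtain
\begin{align*}
E(2T)&\le c_0+C(\bar P+B(T))+C\varepsilon(1+E(T)),\\
E(2T)+c(\bar P+B(T))&\le E(T)+C\varepsilon(1+E(T)).
\end{align*}
Eliminating $\bar P+B(T)$ gives, for large $T$,
\[
(1+c)\big(E(2T)-c_0\big)\le E(T)-c_0+C\varepsilon(1+E(T)).
\]
The function $E$ and the constants $c,C$ do not depend on $\varepsilon$. Hence $\limsup_jE(2^j)\le c_0$. A final use of \eqref{mono} covers the intermediate times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Proposition \ref{exist}. For the convergence we work at a fixed time $t$, and $o(1)$ now refers to $t\to\infty$. Put
\[
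\cE=W(\rho)+\tfrac12(\rho-\phi)^2+\tfrac12\phi_x^2,\qquad \ell=t^{3/10}.
\]

{\bf Step 1.} Since $H$ is bounded, \eqref{coerc} gives $\|\phi-\bar\rho\|^2\le Ct^{1/4}$. So there is $x_1\in(\bar X+\ell/2,\bar X+\ell)$ with $\phi(x_1)=\rho_*+o(1)$. On $(\bar X,x_1)$, the squared $L^2$ norms of $\bar h$ and $\bar\rho-\rho_*$ are $O(\ell^3/t)=o(1)$, and $(\rho-\rho_*)_+$ is bounded in $L^2$. Hence \eqref{w} and Proposition \ref{key} give
\begin{equation}\label{split}
\int_{-\infty}^{x_1}\big(\cE+\tfrac12\rho u^2\big)+\int_{-\infty}^{\bar X}|\bar h|\rho+\int_{\bar X}^{x_1}\bar h(\rho_*-\rho)_++\int_{x_1}^\infty\eta\le c_0+o(1).
\end{equation}
By \eqref{F},
\begin{equation}\label{MM}
\cE\ge g(\phi)\phi_x+\tfrac12(\phi_x-g(\phi))^2+c|\rho-\cR(\phi)|^\gamma,
\qquad \int_{-\infty}^{x_1}g(\phi)\phi_x=c_0-o(1).
\end{equation}
Thus $\int_{-\infty}^{x_1}\cE\to c_0$, and all other terms in \eqref{split} tend to zero. So do the integrals over $(-\infty,x_1)$ of $(\phi_x-g(\phi))^2$ and $|\rho-\cR(\phi)|^\gamma$.

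{\bf Step 2.} Where $\rho_*/5\le\phi\le4\rho_*/5$, both $\cE$ and $\eta$ are at least $c+\frac12\phi_x^2$. So crossing a fixed part of this range costs a fixed amount of energy. In particular $\phi\ge3\rho_*/4$ on $(x_1,\infty)$ for large $t$.

Let $X(t)<x_1$ be the last point at which $\phi=\rho_*/2$. On $(-\infty,x_1)$, $\phi_x-g(\phi)\to0$ in $L^2$, and $g$ is Lipschitz. Since $\phi(x_1)\to\rho_*$, it follows that $x_1-X\to\infty$, that $\phi(X+\cdot)\to\Phi$ in $H^1_{\rm loc}$, and that $\rho(X+\cdot)\to\cR(\Phi)$ in $L^\gamma_{\rm loc}$.

By \eqref{MM}, the interval $|x-X|<R$ carries energy at least $c_0-o_R(1)$. The rest of $(-\infty,x_1)$ therefore carries $o_R(1)$. For large $R$ and $t$, this forces $\phi\le\rho_*/4$ on $(-\infty,X-R)$ and $\phi\ge3\rho_*/4$ on $(X+R,\infty)$. Consequently
\begin{align*}
\cE&\ge c(\rho+\rho^2+\phi^2+\phi_x^2)&&\text{on }(-\infty,X-R),\\
\cE&\ge c\big((\rho-\rho_*)^2+(\phi-\rho_*)^2+\phi_x^2\big)&&\text{on }(X+R,x_1),\\
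\eta&\ge c\big((\rho-\bar\rho)^2+(\phi-\bar\rho)^2+\phi_x^2\big)&&\text{on }(x_1,\infty).
\end{align*}

{\bf Step 3.} Fix a large $R$. By Step 2, $\rho$ is within $O(1)$ of $0$ in $L^1(-\infty,X-R)$, and within $O(1)$ of $\rho_*$ in $L^2(X+R,x_1)$. Also $|\bar h|\sim|x-\bar X|/\sqrt t$ for $x<x_1$. If $X<\bar X$ we use the second integral in \eqref{split}, and if $X>\bar X$ the third. In both cases
\[
(|X-\bar X|-C_R)_+^2=o(\sqrt t).
\]
So $X=-\sigma\sqrt t+o(t^{1/4})$.

Finally, $(\bar\rho-\rho_*)_+$ tends to zero in $L^2(-\infty,x_1)$ and in $L^1(-\infty,X)$, and its derivative tends to zero in $L^2(\R)$. Combining this with Step 2 and letting $R\to\infty$ proves \eqref{conv}.
\end{proof}

\end{document}
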